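\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\rp}{\mathcal{R}_{\mathrm{punc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\dim_{\mathrm{Rok}}}
\newcommand{\drc}{\dim_{\mathrm{Rok}}^{\mathrm{c}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mk}{{\diamond}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

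\title{Rokhlin dimension of tiling symmetries and the tracial rank of almost AF groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any nontrivial finite symmetry group of an aperiodic, repetitive space $\Omega$ of tilings of $\rd$ with finite local complexity, and let $A$ be the tiling C*-algebra. We show that $A\rtimes G$ has tracial rank zero and that the action has Rokhlin dimension exactly one; in particular it never has the Rokhlin property. Its Rokhlin dimension with commuting towers is finite if and only if $G$ acts freely on $\Omega$, and is then at most $d$. We also answer Phillips' question of whether the simple C*-algebra of an almost AF Cantor groupoid must have tracial rank zero. It does whenever it is exact. In general it does not: adapting a construction of Ozawa, we give a minimal principal example whose C*-algebra has a unique trace and is not quasidiagonal.
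\end{abstract}

\section{Introduction}

An aperiodic tiling of $\rd$ determines a compact space $\Omega$ of tilings, consisting of those which look locally like the given one. This space is often invariant under a finite group $G\subset O(d,\mathbb R)$, even if few or none of its members are. For the Penrose tilings one can take the dihedral group of order twenty. Such a group acts on the C*-algebra $A$ which Kellendonk \cite{Ke} attached to $\Omega$. We determine how close this action comes to having the Rokhlin property.

For substitution tilings, Putnam \cite{Pu} used a large AF subalgebra of $A$ to describe the order on $K_0(A)$. Phillips \cite{Ph05} isolated the underlying structure in the notion of an \emph{almost AF Cantor groupoid}. He proved that a simple C*-algebra of such a groupoid has real rank zero, stable rank one, and order determined by traces. These properties all follow from tracial rank zero, and he asked (\cite{Ph05}, Question 8.1) whether tracial rank zero itself always holds.

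Starling \cite{St} considered a substitution which forces its border, together with a group $G$ acting freely on the prototiles. He showed that $A\rtimes G$ comes from an almost AF groupoid, so that it has the three properties above, and that it has a unique trace. He also showed that the action has the Rokhlin property on the AF subalgebra and the weak Rokhlin property on $A$. With Phillips' question unresolved, he obtained the tracial Rokhlin property, and tracial rank zero of $A\rtimes G$, on the assumption that $A$ has tracial rank zero. That assumption now follows from the classification of tiling algebras by Deeley and Strung \cite{DS} and by Ito, Whittaker and Zacharias \cite{IWZ}. Moreover, Gardella, Hirshberg and Vaccaro \cite{GHV} bound by two the Rokhlin dimension of strongly outer actions on such algebras, provided that the extreme traces form a compact finite dimensional space.

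In this paper we assume neither a substitution, nor freeness on the prototiles, nor any condition on traces. Sections \ref{tilings} and \ref{groupoids} contain preliminaries. In Section \ref{actions} we prove that the action has the tracial Rokhlin property and that $A\rtimes G$ has tracial rank zero (Theorem \ref{crossed}); this part uses established techniques. In Section \ref{rokhlin} we prove that the Rokhlin dimension is always exactly one (Theorem \ref{dimone}). Thus the Rokhlin property of the AF subalgebra never extends to $A$. We then prove that the Rokhlin dimension with commuting towers is finite exactly when no tiling is fixed by a nontrivial element of $G$, and is at most $d$ in that case (Theorem \ref{commuting}).

The last two sections answer Phillips' question. For amenable groupoids a positive answer follows from classification theory, but this does not cover the non-nuclear case. In Section \ref{exactsection} we prove that the answer is positive for every exact algebra, with no assumption of nuclearity or the UCT (Theorem \ref{exact}). In Section \ref{examplesection} we prove that it is negative in general (Theorem \ref{counter}). The obstruction is the one recently found by Ozawa \cite{Oz26} in proving that the hyperfinite II$_1$ factor is not quasidiagonal. Our contribution is to realize it by graphs in a minimal, principal, almost AF groupoid.

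\section{Tilings}\label{tilings}

Our terminology is that of \cite{St}, Section 2. Fix $d\geq1$ and a finite set $\mathcal P$ of labelled prototiles in $\rd$. We assume that each has the origin in its interior and that no two are translates of one another. The \emph{puncture} of the tile $p+x$ is $x$, and $\Lambda_T$ denotes the set of punctures of a tiling $T$.

\begin{assumption}
$\Omega$ is the hull of an aperiodic, repetitive tiling by translates of elements of $\mathcal P$, with finite local complexity.
\end{assumption}

Then $\rd$ acts freely and minimally on the compact metrizable space $\Omega$, and $X=\{T\in\Omega\mid 0\in\Lambda_T\}$ is a Cantor set. We use three standard facts. There is $r_0>0$ such that the balls of radius $r_0$ about the punctures of any tiling are disjoint. For each $R$, the finite set $\Lambda_T\cap B_R(0)$ is a locally constant function of $T\in X$. Finally, for each nonempty open $U\subset X$ there is $R$ such that, for all $T$, the set $\{x\mid T-x\in U\}$ meets every ball of radius $R$.

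\begin{defn}
A \emph{symmetry group} of $\Omega$ is a subgroup $G\subset O(d,\mathbb R)$ which acts on $\mathcal P$, compatibly with its action on subsets of $\rd$, and satisfies $g\Omega=\Omega$ for all $g\in G$.
\end{defn}

This includes the groups of \cite{St}. We fix a finite symmetry group $G\neq\{e\}$, and note that $gX=X$ and $g(T-x)=gT-gx$. Call $T$ \emph{asymmetric} if $gT\neq T-x$ for all $g\neq e$ and $x\in\rd$. Call $U\subset X$ \emph{$L$-separated} if
\[
T\in U,\quad \|x\|\leq L,\quad T-x\in gU\qquad\Longrightarrow\qquad x=0\text{ and }g=e.
\]
In that case, for any $T$, distinct points of $\{x\mid T-x\in GU\}$ are more than $L$ apart, and each satisfies $T-x\in gU$ for exactly one $g$.

\begin{lemma}\label{asym}
\begin{enumerate}
\item $X$ contains an asymmetric tiling.
\item If $G$ acts freely on $\Omega$, then every tiling is asymmetric.
\item An asymmetric $T\in X$ has an $L$-separated clopen neighbourhood for every $L$.
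\end{enumerate}
\end{lemma}
\begin{proof}
For $g\neq e$ consider the closed sets $F_{g,x}=\{T\in X\mid gT=T-x\}$. Only countably many are nonempty. If $T$ and $T-y$ both lie in $F_{g,x}$, then $gy=y$ by aperiodicity. A proper subspace is not relatively dense, so $F_{g,x}$ has empty interior. Baire's theorem gives (1).

If $gT=T-x$, the isometry $y\mapsto gy+x$ preserves $T$. Some power of it is a translation, hence trivial, so it fixes a point $y$. Then $g(T-y)=T-y$, which proves (2).

If (3) fails, there are $T_n,T_n'\to T$ in $X$, $g\in G$ and $x_n\to x$ with $T_n-x_n=gT_n'$ and $(x_n,g)\neq(0,e)$. In the limit $T-x=gT$, so $g=e$ and $x=0$. Since $x_n\in\Lambda_{T_n}$, we have $x_n=0$ eventually, a contradiction.
\end{proof}

For clopen $U\subset X$, define the clopen set
\[
U^L=\{g(T-x)\mid g\in G,\ T\in U,\ x\in\Lambda_T,\ \|x\|\leq L\}.
\]

\begin{lemma}\label{markers}
Suppose that $G$ acts freely on $\Omega$, and put $N=7^d$. For each $L>0$ there are $3L$-separated clopen sets $V_1,\dots,V_N$ with $X=V_1^L\cup\dots\cup V_N^L$.
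\end{lemma}
\begin{proof}
Partition $X$ into $3L$-separated clopen sets $U_1,\dots,U_m$, and put $U_k'=U_k\setminus(U_1'\cup\dots\cup U_{k-1}')^L$. Then $V=\bigcup U_k'$ is $L$-separated and $V^L=X$. Call distinct $T,T'\in V$ neighbours if $T-x=gT'$ for some $g$ and some $\|x\|\leq3L$. A ball of radius $3L$ contains at most $7^d$ points which are pairwise more than $L$ apart, so each $T$ has fewer than $N$ neighbours.

No two points of one $U_k'$ are neighbours. Treat $U_1',\dots,U_m'$ in turn, giving each point the least colour in $\{1,\dots,N\}$ not yet carried by a neighbour. The neighbour relation is given by finitely many homeomorphisms between clopen sets, so the colour classes $V_i$ are clopen. They have the required properties.
\end{proof}

\section{Groupoids and C*-algebras}\label{groupoids}

A \emph{Cantor groupoid} is a second countable, locally compact, Hausdorff \'etale groupoid whose unit space is a Cantor set. A \emph{graph} is a subset on which $r$ and $s$ are injective. A Cantor groupoid is \emph{AF} if it is an increasing union of compact open principal subgroupoids $\g_n$, $n\geq1$, containing the unit space. A compact set $K$ of units is \emph{thin} if for every $m$ there are $m$ compact graphs with source $K$ and pairwise disjoint ranges.

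\begin{defn}[\cite{Ph05}, Definition 2.2]
A minimal Cantor groupoid $\g$ is \emph{almost AF} if it has an open AF subgroupoid $\g_0=\bigcup_{n\geq1}\g_n$, containing the unit space, such that $s(K)$ is thin in $\g_0$ for every compact $K\subset\g\setminus\g_0$.
\end{defn}

Phillips also imposes a condition on supports of invariant measures, which is automatic here. Indeed $\g_0$ has an invariant probability measure, every such measure is $\g$-invariant (\cite{Ph05}, Lemma 2.8), and it has full support by minimality. An almost AF groupoid has simple C*-algebra exactly when it is minimal. All traces below are normalized.

\begin{theorem}[\cite{Ph05}, Sections 2--5]\label{phillips}
Let $\g$ be minimal and almost AF. Then $C^*_r(\g)$ is simple, has real rank zero and stable rank one, and the order on its projections is determined by traces. Its traces correspond to the invariant probability measures, and some unit has trivial isotropy. Given finitely many $a\in C_c(\g)$ and $\delta>0$, there is a clopen set $K$ of units such that each $a\chi_K$ is in $C_c(\g_0)$ and $\tau(\chi_K)>1-\delta$ for all traces $\tau$.
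\end{theorem}

Weak* limits of uniform measures on $\g_n$-orbits, as $n\to\infty$, are invariant. This gives the following fact.
\begin{itemize}
\item[$(*)$] If $f\in C(\g^{(0)})$ is real and $\int f\,d\mu>c$ for all invariant probability measures $\mu$, then for large $n$ the mean of $f$ over every $\g_n$-orbit exceeds $c$.
\end{itemize}

We use the following form of Lin's tracial rank zero.

\begin{theorem}[\cite{Br}, Theorem 4.5.1]\label{taf}
A simple, separable, unital C*-algebra $B$ has tracial rank zero if and only if it has real rank zero, stable rank one and order on projections determined by traces, and for every finite $\mathcal F\subset B$ and $\eps>0$ there is a finite dimensional subalgebra $F$, with unit $q$, such that
\[
\|[q,a]\|<\eps,\qquad \operatorname{dist}(qaq,F)<\eps,\qquad\tau(q)>1-\eps
\]
for all $a\in\mathcal F$ and all traces $\tau$.
\end{theorem}

With $F$ as in the theorem, every contraction $b\in F'\cap qBq$ satisfies
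\begin{equation}\label{four}
\|[b,a]\|\leq4\eps\qquad(a\in\mathcal F).
\end{equation}

A Cantor groupoid $\g$ is \emph{almost finite} \cite{Ma} if for every compact $C\subset\g$ and $\eps>0$ there is a compact open principal subgroupoid $\mathcal K$, containing the units, with $|C\mathcal Kx\setminus\mathcal Kx|<\eps|\mathcal Kx|$ for all units $x$. The next statement assembles known results.

\begin{theorem}\label{amenable}
If a minimal amenable Cantor groupoid is almost finite, or almost AF, then its C*-algebra is simple and has tracial rank zero.
\end{theorem}
\begin{proof}
In the almost finite case the algebra is simple, nuclear and finite. It has real rank zero \cite{Su}, is $\mathcal Z$-stable \cite{MW}, and satisfies the UCT \cite{Tu}. Its traces are therefore quasidiagonal \cite{TWW}, and its decomposition rank is at most one (\cite{CETWW}, Theorem B). A simple, separable, unital, $\mathcal Z$-stable algebra with real rank zero and finite decomposition rank has tracial rank zero \cite{Wi}.

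Now let $\g$ be almost AF and let $C$ be compact open. Choose $K$ for $\chi_C$ and $\delta$ as in Theorem \ref{phillips}. For large $n$ we have $C\cap s^{-1}(K)\subset\g_n$, and by $(*)$ less than a proportion $\delta$ of each $\g_n$-orbit lies outside $K$. Hence $|C\g_nx\setminus\g_nx|\leq\delta\max_y|Cy|\,|\g_nx|$, and $\g$ is almost finite.
\end{proof}

\section{Symmetry Group Actions on Tiling C*-algebras}\label{actions}

Let $\rp=\{(T,T-x)\mid T\in X,\ x\in\Lambda_T\}$ and $A=C^*_r(\rp)$. The action of $G$ is given by $\alpha_g(a)(T,T')=a(g^{-1}T,g^{-1}T')$. The groupoid $\rp$ is principal, minimal, amenable and almost finite \cite{IWZ}. So $A$ has tracial rank zero, and its traces come from invariant measures.

A function $f$ from a subset of $X$ to a metric space is \emph{$\lambda$-Lipschitz along orbits} if $f(T)$ and $f(T-x)$ are at distance at most $\lambda\|x\|$ whenever both are defined. For $f\in C(X)$ and $a\in C_c(\rp)$ we have
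\[
[f,a](T,T')=(f(T)-f(T'))\,a(T,T').
\]
Since the $I$-norm dominates the reduced norm, a bounded sequence in $C(X)$ whose Lipschitz constants along orbits tend to zero is central in $A$.

The next lemma replaces the supertiles in \cite{St}, Section 7, by Voronoi cells.

\begin{lemma}\label{voronoi}
For each $\eps>0$ there is a continuous $f:X\to[0,1]$, $\eps$-Lipschitz along orbits, such that $f\alpha_g(f)=0$ for $g\neq e$, and $\sum_g\alpha_g(f)=1$ outside a set of measure less than $\eps$ for every invariant probability measure.
\end{lemma}
\begin{proof}
Let $L$ be large, and use Lemma \ref{asym} to choose a nonempty $L$-separated clopen set $U$. For $T\in X$ take the Voronoi cells of $\{c\mid T-c\in GU\}$, and give the cell centred at $c$ the colour $g$ if $T-c\in gU$. The cells are convex and of uniformly bounded diameter, and each contains the ball of radius $L/2$ about its centre. Let $W_T$ be the union of the interiors of the cells of colour $e$, and put
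\[
f(T)=\min\{1,\ \eps\operatorname{dist}(0,\rd\setminus W_T)\}.
\]
This function is locally constant, and it is $\eps$-Lipschitz along orbits because $W_{T-x}=W_T-x$. The function $\alpha_g(f)$ is given by the same formula with the colour $g$. Hence these functions are orthogonal.

Let $Z$ be the clopen set where their sum is not $1$. If $T-x\in Z$, then $B_{r_0}(x)$ lies within $\rho=\eps^{-1}+r_0$ of the boundaries of the cells of $T$. Shrinking a cell towards its centre by the factor $1-2\rho/L$ leaves it at distance at least $\rho$ from the original boundary. So the points within $\rho$ of the boundary make up at most a proportion $2d\rho/L$ of each cell. For large $R$, uniformly in $T$, the number of $x\in B_R(0)$ with $T-x\in Z$ is therefore at most $c_1\rho L^{-1}R^d$, while $|\Lambda_T\cap B_R(0)|\geq c_2R^d$. Here $c_1,c_2>0$ depend only on $\Omega$. Invariance of $\mu$ gives
\[
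\int_Z|\Lambda_T\cap B_R(0)|\,d\mu(T)=\int_X|\{x\in B_R(0)\mid T-x\in Z\}|\,d\mu(T).
\]
Thus $\mu(Z)\leq c_1\rho/(c_2L)$, which is less than $\eps$ for large $L$.
\end{proof}

Write $A_\infty=\ell^\infty(A)/c_0(A)$.

\begin{lemma}\label{projections}
There is a central sequence of projections $(p_n)$ in $A$ with $\|p_n\alpha_g(p_n)\|\to0$ for $g\neq e$ and $\tau(p_n)\to1/|G|$ uniformly over the traces $\tau$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{taf}, with tolerance $1/n$, to finite sets increasing to a dense subset of $A$. We obtain subalgebras $F_n$ with units $q_n$. Put $B_n=F_n'\cap q_nAq_n$. This is isomorphic to a finite direct sum of corners of $A$, so it has real rank zero. By (\ref{four}), every bounded sequence $b_n\in B_n$ is central.

Choose $f_n$ from Lemma \ref{voronoi}, with parameter at most $1/n$ and so small that $f_n$ commutes to within $1/n$ with the unit ball of $F_n$. Average $q_nf_nq_n$ over the unitary group of $F_n$ and use real rank zero. This gives positive contractions $h_n\in B_n$ with finite spectrum and $\|h_n-f_nq_n\|\to0$.

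Let $r_n=\chi_{(1/2,1]}(h_n)$. Since $r_n=h_nb_n$ with $\|b_n\|\leq2$, we have $\|r_n\alpha_g(r_n)\|\to0$ for $g\neq e$. Since $r_n\geq2h_n^2-h_n$, we have $\tau(r_n)\geq\tau(2f_n^2-f_n)-o(1)$, uniformly in $\tau$. Applying this to the traces $\tau\circ\alpha_g$ shows that $\sum_g\tau(\alpha_g(r_n))\to1$ uniformly.

In a simple infinite dimensional unital algebra of real rank zero, every projection is, for each $m$, the sum of $2^m$ equivalent projections and a remainder subequivalent to each of them \cite{Zh}. Apply this in the summands of $B_n$. We obtain orthogonal, mutually equivalent projections $r_{n,h}\leq r_n$ in $B_n$, for $h\in G$, with $\tau(r_n-\sum_hr_{n,h})\to0$ uniformly. The sequence $\sum_h\alpha_h(r_{n,h})$ defines a projection in $A_\infty\cap A'$. Its translate by $g$ is represented by $\sum_k\alpha_k(r_{n,g^{-1}k})$, so its translates are orthogonal. The trace of its $n$th term is $|G|^{-1}\sum_h\tau(\alpha_h(r_n))+o(1)$. Lift it to a sequence of projections.
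\end{proof}

For an action on a finite, simple, infinite dimensional unital algebra, the \emph{tracial Rokhlin property} (\cite{Ph11}, Definition 1.2 and Lemma 1.16) asks for orthogonal, approximately central projections $e_g$ with $\alpha_g(e_h)\approx e_{gh}$, such that $1-\sum e_g$ is equivalent to a projection in a prescribed nonzero hereditary subalgebra.

\begin{theorem}\label{crossed}
The action $\alpha$ has the tracial Rokhlin property. The crossed product $A\rtimes G$ is simple and nuclear, satisfies the UCT, and has tracial rank zero. Restriction is a bijection from its traces onto the $G$-invariant traces of $A$.
\end{theorem}
\begin{proof}
Perturb the projections $\alpha_g(p_n)$ to be orthogonal. The complement of their sum is uniformly small in trace. Since $A$ has real rank zero and order determined by traces, the tracial Rokhlin property follows. This property passes simplicity and tracial rank zero to the crossed product (\cite{Ph11}, Corollary 1.6 and Theorem 2.6). The crossed product is the C*-algebra of the amenable groupoid $\rp\rtimes G$ (\cite{St}, Section 3), so it is nuclear and satisfies the UCT \cite{Tu}.

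Finally, let $u_g$ be the canonical unitaries. For a trace $\tau$ on $A\rtimes G$, $a\in A$ and $g\neq e$,
\[
\tau(au_g)=\lim_n\sum_h\tau\big(\alpha_h(p_n)\,au_g\,\alpha_h(p_n)\big)=0.
\]
So $\tau$ is determined by its restriction to $A$. Every invariant trace extends through the conditional expectation.
\end{proof}

\section{The Rokhlin Property and Rokhlin Dimension}\label{rokhlin}

\begin{defn}[\cite{HWZ}]
We write $\dr(\alpha)\leq k$ if for every finite $\mathcal F\subset A$ and $\eps>0$ there are positive contractions $f_g^{(j)}\in A$, for $g\in G$ and $0\leq j\leq k$, which satisfy the following to within $\eps$:
\begin{enumerate}
\item $f_g^{(j)}f_h^{(j)}=0$ for $g\neq h$, and $\sum_{j,g}f_g^{(j)}=1$;
\item $\alpha_h(f_g^{(j)})=f_{hg}^{(j)}$;
\item $[f_g^{(j)},a]=0$ for $a\in\mathcal F$.
\end{enumerate}
If they can also be chosen to commute with each other to within $\eps$, we write $\drc(\alpha)\leq k$. This is Rokhlin dimension \emph{with commuting towers}.
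\end{defn}

In either sense, dimension zero is the Rokhlin property.

We need property (SI) of Matui and Sato, which holds in every simple, separable, unital, nuclear, infinite dimensional algebra with a trace and strict comparison (\cite{MS}; see also \cite{KR}). For projections it says the following. Suppose that $r,p\in A_\infty\cap A'$ are represented by sequences of projections with $\max_\tau\tau(r_n)\to0$ and $\liminf_n\min_\tau\tau(p_n)>0$. Then there is $s\in A_\infty\cap A'$ with $s^*s=r$ and $ps=s$. The finite dimensional model in the next proof is of the kind used in \cite{GHV}, Proposition 6.1.

\begin{proposition}\label{upper}
$\dr(\alpha)\leq1$.
\end{proposition}
\begin{proof}
Let $p\in A_\infty\cap A'$ be the projection from Lemma \ref{projections}, and let $r=1-\sum_g\alpha_g(p)$. Fix $N$. Applying (SI) $N$ times gives $s_1,\dots,s_N\in A_\infty\cap A'$ with $s_j^*s_j=r$ and with orthogonal range projections under $p$. This is possible because removing a range projection does not change the limit of the traces.

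Since $r$ is invariant, the partial isometries $r$ and $\alpha_g(s_j)$ all have initial projection $r$, and they have orthogonal ranges. They define an equivariant $*$-homomorphism
\[
\Phi:B(V)\to A_\infty\cap A',\qquad V=\bc v_0\oplus\ell^2(G)^{\oplus N},
\]
where $G$ fixes $v_0$. With $p'=p-\sum_js_js_j^*$ we have $1-\Phi(1)=\sum_g\alpha_g(p')$.

Write the $j$th copy of $\ell^2(G)$ as $\bc v_j\oplus W_j$, with $v_j$ invariant. Both $\bc v_j\oplus W_j$ and $\bc v_{j-1}\oplus W_j$ are regular representations. Choose rank one projections $q_j$ and $q_j'$ whose translates are orthogonal and sum to the projections onto these two spaces. Put
\[
a_0=\sum_{j=1}^N\frac jN\,q_j,\qquad a_1=\sum_{j=1}^N\Big(1-\frac{j-1}N\Big)q_j'.
\]
Each $a_i$ is a positive contraction with orthogonal translates. The sum of all the translates of $a_0+a_1$ equals $1$ on each $v_j$ and $1+1/N$ on each $W_j$. Therefore
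\[
f_g^{(0)}=\alpha_g(p'+\Phi(a_0)),\qquad f_g^{(1)}=\alpha_g(\Phi(a_1))
\]
are two exactly orthogonal towers in $A_\infty\cap A'$ whose total sum is within $1/N$ of $1$. Now lift them to sequences in $A$.
\end{proof}

The lower bounds come from K-theory. We use Kasparov's equivariant Thom isomorphism \cite{Ka}: if $H\subset O(d,\mathbb R)$ is finite and $\rd\rtimes H$ acts on a separable C*-algebra $J$, then
\[
K_*(J\rtimes(\rd\rtimes H))\cong K_*^H(J\otimes C_0(\rd)).
\]
A standard deformation keeps track of the module structures.

\begin{lemma}\label{thom}
We have $K_*(A)\cong K^*(\Omega\times\rd)$ as $G$-modules. For each subgroup $H\subset G$, we have $K_*^H(A)\cong K_H^*(\Omega\times\rd)$ as modules over the representation ring $R(H)$.
\end{lemma}
\begin{proof}
The transversal $X$ and Lebesgue measure are $G$-invariant. Hence the usual Morita equivalence between $A$ and $C(\Omega)\rtimes\rd$, built from $C_c(X\times\rd)$ as in \cite{MRW}, is $G$-equivariant.

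Let $x\in\rd$ act on $[0,1]\times\Omega$ by $(t,T)\mapsto(t,T+tx)$, and let $G$ act on the second factor. Evaluation at $1$ and at $0$ gives $G$-equivariant surjections from $C([0,1]\times\Omega)\rtimes\rd$ onto $C(\Omega)\rtimes\rd$ and $C_0(\Omega\times\rd)$. Each kernel has the form $J\rtimes\rd$, where $J$ is contractible as a $G$-algebra. By Kasparov's theorem $K_*^H(J\rtimes\rd)=0$ for all $H\subset G$, including the trivial subgroup. So both evaluations induce isomorphisms. Being equivariant, they respect the module structures.
\end{proof}

\begin{theorem}\label{dimone}
For every nontrivial finite symmetry group of $\Omega$ we have $\dr(\alpha)=1$. In particular, $\alpha$ does not have the Rokhlin property.
\end{theorem}
\begin{proof}
The space $\Omega$ is connected, since it has a dense $\rd$-orbit. So the trivial line bundle and the rank map exhibit the trivial module $\bz$ as a direct summand of the $G$-module $K^0(\Omega)$. An orthogonal map $g$ of $\rd$ acts on the Bott class by $\det g$. By Lemma \ref{thom}, $K_d(A)$ therefore has a direct summand $\bz_{\det}$, on which $g$ acts by $\det g$.

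Let $H\subset G$ have prime order. If $\det$ is trivial on $H$, then $\hat H^0(H,\bz_{\det})=\bz/|H|$. Otherwise $\hat H^1(H,\bz_{\det})=\bz/2$. On the other hand, for a Rokhlin action of $G$ on a simple unital algebra, the K-groups have vanishing Tate cohomology over every subgroup (\cite{Iz}, Theorem 3.3). Thus $\dr(\alpha)\neq0$, and Proposition \ref{upper} completes the proof.
\end{proof}

For commuting towers we use two further results. First, if an action of a finite group $H$ on $A$ has $\drc<\infty$, then some power of the augmentation ideal $I(H)\subset R(H)$ annihilates $K_*^H(A)$ (\cite{HP}, Section 2). Second, let $E$ be a $(d-1)$-connected finite simplicial complex in a Euclidean space. Then there is $C\geq1$ such that every $\lambda$-Lipschitz map from a closed subset of $\rd$ into $E$ extends to a $C\lambda$-Lipschitz map $\rd\to E$ (\cite{LS}, Theorems 1.5 and 5.1). We extend one colour at a time, much as in the dimension reduction of \cite{CJMST}.

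\begin{theorem}\label{commuting}
If $G$ acts freely on $\Omega$, then $1\leq\drc(\alpha)\leq d$. Otherwise $\drc(\alpha)=\infty$.
\end{theorem}
\begin{proof}
Suppose that $gT=T$ with $g\neq e$, and let $H=\langle g\rangle$. The maps $x\mapsto(T,x)$ and $(T',x)\mapsto x$ are proper and $H$-equivariant. By Lemma \ref{thom}, they make $K_H^*(\rd)$ a direct summand of $K_*^H(A)$.

Let $\mathfrak p\subset R(H)$ be the prime ideal of virtual characters vanishing at $g$. By Segal's localization theorem (\cite{Se}, Section 4),
\[
K_H^*(\rd)_{\mathfrak p}\cong K_H^*(\ker(g-1))_{\mathfrak p}\cong R(H)_{\mathfrak p}\neq0.
\]
For a faithful character $\chi$ of $H$ we have $1-\chi\in I(H)\setminus\mathfrak p$. Hence no power of $I(H)$ annihilates $K_*^H(A)$, and $\drc(\alpha|_H)=\infty$. Summing towers over right coset representatives shows that $\drc(\alpha|_H)\leq\drc(\alpha)$.

Now suppose that the action is free. The lower bound is Theorem \ref{dimone}. Let
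\[
E=\Big\{t\in[0,1]^{\{0,\dots,d\}\times G}\ \Big|\ \sum_{j,g} t_{j,g}=1,\ \ t_{j,g}t_{j,h}=0\text{ for }g\neq h\Big\},
\]
with the isometric action $(ht)_{j,g}=t_{j,h^{-1}g}$. This is the join of $d+1$ copies of $G$. It is $(d-1)$-connected and has diameter at most $2$. Let $C$ be its extension constant.

Given $L$, take $V_1,\dots,V_N$ from Lemma \ref{markers}, and put $D_i=V_1^L\cup\dots\cup V_i^L$ and $D_0=\emptyset$. We construct locally constant equivariant maps $\Phi_i:D_i\to E$ which are $\lambda_i$-Lipschitz along orbits, where $\lambda_i=2C^i/L$.

Suppose that $\Phi_{i-1}$ is given. For $T\in V_i$, consider the function $x\mapsto\Phi_{i-1}(T-x)$ on the finite set $\{x\mid\|x\|\leq2L,\ T-x\in D_{i-1}\}$. Only finitely many such functions occur, each for a clopen set of tilings $T$. Choose for each a $\lambda_i$-Lipschitz extension to $\rd$, and call the one belonging to $T$ by the name $\phi_T$. Define
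\[
\Phi_i(g(T-x))=g\phi_T(x)\qquad(g\in G,\ T\in V_i,\ x\in\Lambda_T,\ \|x\|\leq L),
\]
and let $\Phi_i=\Phi_{i-1}$ on $D_{i-1}$. Since $V_i$ is $3L$-separated, each point of $V_i^L$ has only one such expression. The two definitions agree on their overlap.

The Lipschitz bound is automatic for points at least $L$ apart in an orbit, and it is inherited for two points of $D_{i-1}$. After applying an element of $G$, any remaining pair is $T-x$, $T-y$ with $T\in V_i$, $\|x\|\leq L$ and $\|y\|\leq2L$. If $T-y\in D_{i-1}$, then $\Phi_i(T-y)=\phi_T(y)$ by the choice of $\phi_T$. If $T-y\in V_i^L$, then $3L$-separation forces $\|y\|\leq L$, and the same equality holds. So the bound follows from that for $\phi_T$.

The coordinates $f_g^{(j)}\in C(X)$ of $\Phi_N$ commute and satisfy conditions (1) and (2) exactly. They are $2C^N/L$-Lipschitz along orbits. As $N=7^d$ does not depend on $L$, they satisfy (3) when $L$ is large.
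\end{proof}

\begin{example}
The dihedral group acts freely on the Penrose prototiles (\cite{St}, Section 2), but there are Penrose tilings with five-fold symmetry. So $\dr(\alpha)=1$ and $\drc(\alpha)=\infty$.

The other alternative also occurs. Following \cite{BBCF}, put $w_0=01$ and $w_{n+1}=w_n\,23\,\widetilde w_n$, where the tilde denotes reversal. The limit word is uniformly recurrent, its language is closed under reversal, and it contains no palindrome of length greater than one. It gives an aperiodic space of tilings by labelled unit intervals on which $\{\pm1\}$ acts freely. Here $\drc(\alpha)=1$. Products give free actions in every dimension. We do not determine the exact value of $\drc(\alpha)$ for free actions when $d\geq2$.
\end{example}

\section{Almost AF Groupoids with Exact C*-algebras}\label{exactsection}

We turn to Phillips' question. In this section $\g$ is a minimal almost AF Cantor groupoid with unit space $X$, and $B=C^*_r(\g)$. We pass to an amenable extension of $\g$, apply Theorem \ref{amenable} there, and bring the resulting projections back through the AF subgroupoid.

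The first lemma is modelled on Ozawa's theorem for exact groups \cite{Oz00}. For groupoids, such statements are proved in \cite{AD} under an inner amenability hypothesis, which we do not assume.

\begin{lemma}\label{extension}
If $B$ is exact, then $\g$ acts on a Cantor set $Y$ so that $\g\ltimes Y$ is minimal and amenable.
\end{lemma}
\begin{proof}
Let $O$ be the orbit of a unit with trivial isotropy, so that $B$ acts on $\ell^2(O)$. Let $\Gamma$ be the countable group of compact open graphs with source and range $X$. These graphs cover $\g$, because orbits are infinite. Each $\gamma\in\Gamma$ permutes $O$, and the corresponding unitary $u_\gamma$ lies in $B$.

Let $S\subset\Gamma$ be finite and symmetric with $1\in S$, and let $\eps>0$. We claim that there are $m$ and a bounded positive definite kernel $\kappa$ on $O$ such that
\begin{equation}\label{kernel}
\kappa(x',x)=0\text{ unless }x'\in S^mx,\qquad|\kappa(sx,x)-1|<\eps\quad(s\in S,\ x\in O).
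\end{equation}

Let $\delta>0$. By exactness there are unital completely positive maps $\phi:B\to M_n$ and $\psi:M_n\to B(\ell^2(O))$ with $\|\psi\phi(u_s)-u_s\|<\delta$ for $s\in S$. Write $\psi(b)=V^*(b\otimes1)V$, where $V:\ell^2(O)\to\bc^n\otimes H$ is an isometry. Put $\xi_x=V\delta_x$, and let $\eta_x$ be the density operator of the state $c\mapsto\langle(1\otimes c)\xi_x,\xi_x\rangle$ on $B(H)$. It has rank at most $n$. Since the $\xi_x$ are orthonormal, Bessel's inequality gives $\sum_x\eta_x\leq n$.

We have $\operatorname{Re}\langle(\phi(u_s)\otimes1)\xi_x,\xi_{sx}\rangle>1-\delta$. The contraction $\phi(u_s)$ is an average of two unitaries in $M_n$, and one of them satisfies the same inequality. A unitary on the first factor does not change $\eta_x$, so $\|\eta_x-\eta_{sx}\|_1\leq2\sqrt{2\delta}$. The Powers--St\o rmer inequality then gives $\|\eta_x^{1/2}-\eta_{sx}^{1/2}\|_2\leq(8\delta)^{1/4}$.

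Put $t=\delta/\sqrt n$ and $\zeta_x=\eta_x^{1/2}\chi_{[t,1]}(\eta_x^{1/2})$. Then $\|\zeta_x-\eta_x^{1/2}\|_2\leq\delta$ and $\zeta_x\leq\eta_x/t$. The matrix $k(x,y)=\Tr(\zeta_x\zeta_y)$ is positive definite, has nonnegative entries, and has row sums at most $n/t^2$. It thus defines a bounded positive operator on $\ell^2(O)$. The vectors $k^{1/2}\delta_x$ have the same inner products as the $\zeta_x$.

Choose a real polynomial $b$ in $k$ with $\|b-k^{1/2}\|<\delta$. The matrix $b$ is symmetric, and its absolute row sums are bounded by some constant $C$. Put
\[
h_y(x)=\max\{|b(y,x)|-\delta^2/C,\ 0\}.
\]
The vector $(h_y(x))_y$ is within $\delta$ of $|b\delta_x|$ in $\ell^2(O)$, and hence within $2\delta$ of $|k^{1/2}\delta_x|$. Consequently $\sum_yh_y(sx)h_y(x)\to1$ as $\delta\to0$, uniformly in $x\in O$ and $s\in S$.

Each $h_y$ is supported on at most $C^2/\delta^2$ points. Split $h_y$ into its restrictions to the components of its support, where $x$ is joined to $sx$ for $s\in S$. Let $(h_i')$ be the family of all the resulting functions, and put $\kappa(x',x)=\sum_ih_i'(x')h_i'(x)$. The splitting does not affect the values at the pairs $(sx,x)$. So (\ref{kernel}) holds for small $\delta$, with any $m\geq C^2/\delta^2$.

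Now take kernels $\kappa_j$ for sets $S_j$ exhausting $\Gamma$ and $\eps_j\to0$. Choose a countable $\Gamma$-invariant Boolean algebra of subsets of $O$ which contains $U\cap O$ for every clopen $U\subset X$, and whose simple functions uniformly approximate each function $x\mapsto\kappa_j(\gamma x,x)$. Let $Y'$ be its Stone space. It contains $O$ densely and has a $\Gamma$-equivariant map onto $X$. If two elements of $\Gamma$ coincide over a clopen set $U\subset X$, then by density they act in the same way on the preimage of $U$. Hence $\g$ acts on $Y'$.

The arrows of $\g\ltimes Y'$ over $O$ form a dense copy of $O\times O$. Each $\kappa_j$ extends continuously to every graph coming from $\Gamma$, and so to $\g\ltimes Y'$. By density and (\ref{kernel}), the extensions are positive definite, have compact support, and tend to $1$ uniformly on compact sets. Thus $\g\ltimes Y'$ is amenable (\cite{ADR}, Section 2.2).

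Let $Y\subset Y'$ be a minimal nonempty closed invariant set. Then $\g\ltimes Y$ is amenable. The set $Y$ maps onto $X$, so it is infinite, and being minimal it has no isolated points.
\end{proof}

\begin{lemma}\label{criterion}
$B$ has tracial rank zero if and only if the following holds. For every finite set $\mathcal F$ of characteristic functions of compact open graphs and every $\eps>0$, there is a projection $P\in C_c(\g_0)$ such that
\[
fP,\ Pf\in C_c(\g_0),\qquad\|[P,f]\|<\eps,\qquad\tau(P)>1-\eps
\]
for all $f\in\mathcal F$ and all traces $\tau$.
\end{lemma}
\begin{proof}
Given such a $P$, the elements $PfP$ lie in the AF algebra $PC^*_r(\g_0)P$. They are therefore close to a finite dimensional subalgebra with unit $P$. The characteristic functions in question span a dense subspace of $B$, so Theorems \ref{phillips} and \ref{taf} give tracial rank zero.

Conversely, take $F$ and $q$ from Theorem \ref{taf}, with matrix units $e^i_{jk}$ for $F$. Let $\delta>0$. The error terms below refer to $\delta\to0$ with $F$ fixed, and are uniform in $\tau$. Choose $a^i_j\in C_c(\g)$ within $\delta$ of $e^i_{j1}$. By Theorem \ref{phillips} there is a clopen $K$ with $\tau(\chi_K)>1-\delta$ and
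\[
a^i_j\chi_K,\quad fa^i_j\chi_K,\quad f^*a^i_j\chi_K\ \in\ C_c(\g_0)\qquad(f\in\mathcal F).
\]
Since $\chi_Ka_1^i\chi_K\in C_c(\g_0)$, some finite dimensional $*$-subalgebra of $\chi_KC_c(\g_0)\chi_K$ contains a positive contraction $h_i$ within $3\delta$ of $\chi_Ke^i_{11}\chi_K$. Let $q_i=\chi_{[1-\sqrt\delta,1]}(h_i)$. Then
\[
\|q_i(1-e^i_{11})q_i\|\leq\sqrt\delta+3\delta,
\]
so $q_i$ is within $o(1)$ of a projection $q_i'\leq e^i_{11}$.

We have $\tau(h_i)\geq\tau(e^i_{11})-O(\delta)$ and $\tau(h_i-h_i^2)=O(\delta)$. Since $q_i\geq h_i-\delta^{-1/2}(h_i-h_i^2)$, it follows that $\tau(q_i)\geq\tau(e^i_{11})-o(1)$. The projection $P'=\sum_{i,j}e^i_{j1}q_i'e^i_{1j}$ lies in $F'\cap qBq$. So it commutes with $\mathcal F$ to within $4\eps$ by (\ref{four}), and $\tau(P')\geq1-\eps-o(1)$.

The element $b=\sum_{i,j}a^i_jq_i(a^i_j)^*$ is within $o(1)$ of $P'$. For some $n$, all of $b$, $fb$ and $f^*b$ belong to the C*-algebra $C(\g_n)$. Let $P=\chi_{[1/2,\infty)}(b)$. Then $P=bc$ with $c\in C(\g_n)$, so $fP$ and $f^*P$ lie in $C(\g_n)$. Also $\|P-P'\|=o(1)$. For small $\delta$ this proves the condition with $5\eps$ in place of $\eps$.
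\end{proof}

\begin{theorem}\label{exact}
Let $\g$ be an almost AF Cantor groupoid such that $C^*_r(\g)$ is simple and exact. Then $C^*_r(\g)$ has tracial rank zero.
\end{theorem}
\begin{proof}
Let $\pi:Y\to X$ be as in Lemma \ref{extension}. Put $\h=\g\ltimes Y$ and $\h_n=\g_n\ltimes Y$ for $n\geq0$. Graphs which show that a set is thin in $\g_0$ pull back to graphs which show that its preimage is thin in $\h_0$. So $\h$ is almost AF, and $C^*_r(\h)$ has tracial rank zero by Theorem \ref{amenable}.

Let $\mathcal F$ and $\eps$ be as in Lemma \ref{criterion}, and write $\tilde f$ for the pullback of $f$ to $\h$. Apply that lemma to $\h$ and these pullbacks, obtaining $P$. By $(*)$ we can choose $n$ so that $P$, $\tilde fP$ and $P\tilde f$ lie in $C(\h_n)$, and the mean of $P|_Y$ over every $\h_n$-orbit exceeds $1-\eps$.

Write $f=f_0+f_1$, where $f_0$ is the restriction of $f$ to $\g_n$. The element $\tilde f_1P$ vanishes on $\h_n$, but it equals $\tilde fP-\tilde f_0P\in C(\h_n)$. Hence $\tilde f_1P=0$, and similarly $P\tilde f_1=0$.

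Decompose $\g_n$ into towers with clopen bases $X_i$, so that
\[
C(\g_n)=\bigoplus_iM_{k_i}(C(X_i)),\qquad C(\h_n)=\bigoplus_iM_{k_i}(C(\pi^{-1}X_i)).
\]
Take the bases so small that $f_0$, $f_1^*f_1$ and $f_1f_1^*$ are constant matrices in each summand, for all $f\in\mathcal F$. Evaluate the $i$th summand of $C(\h_n)$ at one point of $\pi^{-1}X_i$, and regard the result as a constant function on $X_i$. This gives a $*$-homomorphism $\Theta:C(\h_n)\to C(\g_n)$ which sends the pullbacks of those three elements to the elements themselves.

The projection $Q=\Theta(P)$ therefore satisfies $f_1Q=Qf_1=0$. Thus $fQ$ and $Qf$ lie in $C(\g_n)$, and
\[
\|[Q,f]\|=\|\Theta([P,\tilde f_0])\|\leq\|[P,\tilde f]\|<\eps.
\]
Each block of $Q$ has normalized trace greater than $1-\eps$, so $\tau(Q)>1-\eps$ for every trace $\tau$. Lemma \ref{criterion} now applies to $\g$.
\end{proof}

\section{An Almost AF Groupoid Without Tracial Rank Zero}\label{examplesection}

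We first give a general method for putting operators into the C*-algebra of a minimal almost AF groupoid. Let $Q=\mathbb F_2^3$, let $\Sigma=Q\sqcup\{\mk\}$, and let $O$ be the countable set of sequences in $\Sigma^{\mathbb N}$ which are eventually equal to $\mk$. For a word $w$, write $wO$ for the set of elements of $O$ beginning with $w$.

A word $w$ is \emph{good} for a set $U\subset O$ if $wO$ is contained in $U$ or disjoint from it. It is \emph{good} for a permutation $\gamma$ of $O$ if there is a word $w'$ of the same length with $\gamma(wy)=w'y$ for all $y\in O$. Extensions of good words are good.

\begin{defn}
A subset or permutation of $O$ is \emph{tame} if every element of $O$ begins with a good word, and the proportion of good words in $\Sigma^n$ tends to $1$.
\end{defn}

\begin{lemma}\label{tame}
The tame sets form a Boolean algebra, and the tame permutations form a group which preserves it. If $\gamma$ is tame, then $\Fix(\gamma)$ is tame, and its complement is a union of three tame sets $U_i$ with $\gamma U_i\cap U_i=\emptyset$.
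\end{lemma}
\begin{proof}
The map $w\mapsto w'$ is injective on the words of length $n$ which are good for $\gamma$, and $w'$ is good for $\gamma^{-1}$. If moreover $w'$ is good for $\gamma_1$, or for $U$, then $w$ is good for $\gamma_1\gamma$, or for $\gamma^{-1}U$. The first sentence follows. A word which is good for $\gamma$ is also good for $\Fix(\gamma)$.

Call a good word $w$ \emph{moved} if $w'\neq w$. By induction on length, we colour the moved words with three colours so that extensions inherit colours, and so that $w$ and $w'$ have different colours when both are moved. The inherited colours at length $n$ satisfy this condition because those at length $n-1$ do. Each remaining moved word must avoid at most two colours, those of its image and its preimage, so these words can be coloured one at a time.

Let $U_i$ be the union of the sets $wO$ with $w$ of colour $i$. Every word which is good for $\gamma$ is good for $U_i$. If $\gamma z\neq z$, then long prefixes $w$ of $z$ and $w'$ of $\gamma z$ are both moved. So $z$ and $\gamma z$ lie in different sets $U_i$.
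\end{proof}

\begin{proposition}\label{model}
Suppose that countably many tame permutations and tame sets are given. There is a minimal, principal, almost AF Cantor groupoid $\g$, with a unique invariant probability measure, such that $C^*_r(\g)$ has a faithful unital representation on $\ell^2(O)$ whose image contains the corresponding unitaries and projections.
\end{proposition}
\begin{proof}
Let $\Gamma$ be generated by the given permutations and by the groups $\Sym(\Sigma^n)$, acting on the first $n$ letters. Take a countable $\Gamma$-invariant Boolean algebra of tame sets which contains the given sets, all the sets $wO$, and the four sets of Lemma \ref{tame} for each $\gamma\in\Gamma$. Let $X$ be its Stone space. It contains $O$ densely. Every nonempty tame set contains some $wO$, so $X$ has no isolated points and is a Cantor set.

An element $\gamma\in\Gamma$ acts as the identity on the clopen set $\overline{\Fix(\gamma)}$, and it moves each $\overline{U_i}$ off itself. Thus its fixed set in $X$ is clopen. It follows that the graphs of restrictions of elements of $\Gamma$ to clopen sets form a basis for a Hausdorff \'etale topology on the orbit relation $\g$. This is a principal Cantor groupoid.

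The orbit relations $\g_n$ of $\Sym(\Sigma^n)$ are increasing compact open subgroupoids, and their union $\g_0$ is AF. Finitely many translates of any $\overline{wO}$ cover $X$, so $\g$ is minimal.

Let $K\subset\g\setminus\g_0$ be compact, and cover it by the graphs of $\gamma_1,\dots,\gamma_l\in\Gamma$. If $w\in\Sigma^n$ is good for all the $\gamma_j$, then each $\gamma_j$ agrees on $\overline{wO}$ with an element of $\Sym(\Sigma^n)$. So $s(K)$ misses $\overline{wO}$. Given $m$, choose $n$ so that the remaining words form less than a proportion $1/m$ of $\Sigma^n$. Then $m$ elements of $\Sym(\Sigma^n)$ carry this set of words, and hence $s(K)$, to pairwise disjoint sets. Thus $s(K)$ is thin and $\g$ is almost AF.

An invariant probability measure gives $\overline{wO}$ mass $9^{-|w|}$. By tameness this determines it on all clopen sets. Finally, $O$ is a single orbit. The regular representation at one of its points acts on $\ell^2(O)$, and it is faithful because $C^*_r(\g)$ is simple.
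\end{proof}

Next we choose the permutations and sets. The group
\[
\Delta=\mathbb F_2[t]^3\rtimes SL_3(\mathbb F_2[t])
\]
is a lattice in $\mathbb K^3\rtimes SL_3(\mathbb K)$, where $\mathbb K=\mathbb F_2((t^{-1}))$. It therefore has property (T) (\cite{BHV}, Corollary 1.4.16 and Theorem 1.7.1). Consequently the full C*-algebra $C^*(\Delta)$ contains a \emph{Kazhdan projection}, whose image in every unitary representation is the projection onto the invariant vectors.

For $k\geq1$, let $W_k$ be the set of words $x=x_0\dots x_{k-1}\in Q^k$ with $x_0\neq0$, and let $W=\bigcup_kW_k$. Thus $W_{k+1}=W_kQ$. Identify $x\in W_k$ with $\sum x_it^i\in(\mathbb F_2[t]/t^k)^3$. Then $W_k$ is the set of vectors having an invertible coordinate. Let $h\in SL_3(\mathbb F_2[t])$ act on it by the inverse transpose. Elementary row operations show that this action is transitive.

For $x\in W_k$ and $m\in\mathbb F_2[t]^3$, put $\chi_x(m)=(-1)^c$, where $c$ is the coefficient of $t^{k-1}$ in $m\cdot x$. The formulas
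\[
\pi_k(h)\delta_x=\delta_{(h^{\mathsf T})^{-1}x},\qquad\pi_k(m)\delta_x=\chi_x(m)\delta_x
\]
define a representation of $\Delta$ on $\ell^2(W_k)$.

\begin{lemma}\label{invariant}
The representation $\pi_j\otimes\pi_k$ has no nonzero invariant vector if $j\neq k$. If $j=k$, the invariant vectors are the multiples of $\xi_k=|W_k|^{-1/2}\sum_{x\in W_k}\delta_x\otimes\delta_x$.
\end{lemma}
\begin{proof}
For $x\in W_k$ and $v\in Q$, the value $\chi_x(t^iv)$ is $(-1)^{v\cdot x_{k-1-i}}$ if $i<k$, and is $1$ otherwise. Since $x_0\neq0$, the character $\chi_x$ determines both $k$ and $x$. So $\chi_x\chi_{x'}$ is trivial only when $x=x'$, and invariant vectors are supported on the diagonal. Transitivity forces their coefficients to be constant.
\end{proof}

We now apply Ozawa's argument \cite{Oz26}, in which a shift along the range of a Kazhdan projection becomes a proper isometry in a tensor product. The representations above allow the shift to be written using only tame permutations and sets. All tensor products are spatial.

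\begin{theorem}\label{counter}
There is a minimal, principal, almost AF Cantor groupoid whose reduced C*-algebra is simple, has a unique trace, and is not quasidiagonal. In particular, this algebra does not have tracial rank zero.
\end{theorem}
\begin{proof}
Each element of $O$ is uniquely $x\mk y$, with $x$ a word in $Q$ and $y\in O$. Consider the following permutations, each extended by the identity, and the following sets.
\begin{enumerate}
\item For $h\in SL_3(\mathbb F_2[t])$, the permutation $x\mk y\mapsto((h^{\mathsf T})^{-1}x)\mk y$, where $x\in W$.
\item The set $\{x\mk y\mid x\in W\}$ and, for each $m$, its subset on which $\chi_x(m)=-1$.
\item For $a\in Q$, $\sigma\in\Sigma$ and $i\in\{0,1\}$, the involution exchanging $x\mk\sigma y$ and $xa\mk y$ for $x\in W$ with $|x|\equiv i\pmod2$.
\item For $\sigma$ and $i$ as in (3), the set $\{x\mk\sigma y\mid x\in W,\ |x|\equiv i\pmod 2\}$.
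\end{enumerate}
A word which contains $\mk$ before its last letter is good for all of these. The other words form a proportion $(8/9)^{n-1}$ of $\Sigma^n$, so all of them are tame. Let $\g$ be given by Proposition \ref{model}, and let $B=C^*_r(\g)\subset B(\ell^2(O))$. By Theorem \ref{phillips}, $B$ is simple and has a unique trace.

Let $z\in B$ be the projection onto
\[
\ell^2(\{x\mk y\mid x\in W\})=\bigoplus_{k\geq1}\ell^2(W_k)\otimes\ell^2(O).
\]
By (1) and (2), the representation $\pi=\bigoplus_k\pi_k\otimes1$ takes values in $zBz$. By (3) and (4), $B$ contains the operators $b_{a,\sigma}$ which send $\delta_{x\mk\sigma y}$ to $\delta_{xa\mk y}$ for $x\in W$, and kill all other basis vectors.

Define
\[
\mathcal L_n=\bigoplus_{k=1}^n\ell^2(W_k)\otimes\ell^2(\Sigma^k),\qquad M=\prod_nB(\mathcal L_n),\qquad D=M\Big/\bigoplus_nB(\mathcal L_n).
\]
Let $\rho:\Delta\to U(M)$ have $n$th coordinate $\bigoplus_{k\leq n}\pi_k\otimes1$. Let $t_{a,\sigma}\in M$ have as its $n$th coordinate the operator which sends $\delta_x\otimes\delta_u$ to $\delta_{xa}\otimes\delta_{u\sigma}$ if $|x|<n$, and to $0$ if $|x|=n$.

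Let $p\in zBz\otimes M$ be the image of the Kazhdan projection under $\pi\otimes\rho$. By Lemma \ref{invariant}, its $n$th coordinate is $\sum_{k=1}^np_{n,k}$. Here, after reordering tensor factors, $p_{n,k}$ is the projection onto $\bc\xi_k\otimes\ell^2(O)\otimes\ell^2(\Sigma^k)$. Put
\[
v=\frac1{\sqrt8}\sum_{a\in Q,\ \sigma\in\Sigma}b_{a,\sigma}\otimes t_{a,\sigma}\ \in\ B\otimes M.
\]
Since $W_{k+1}=W_kQ$ and $|Q|=8$, the $n$th coordinate of $v$ acts by
\[
\xi_k\otimes\delta_{\sigma y}\otimes\delta_u\ \longmapsto\ \xi_{k+1}\otimes\delta_y\otimes\delta_{u\sigma}\qquad(k<n),
\]
and it kills the range of $p_{n,n}$. The map $(\sigma y,u)\mapsto(y,u\sigma)$ is a bijection $O\times\Sigma^k\to O\times\Sigma^{k+1}$. So $v$ maps the range of $p_{n,k}$ unitarily onto that of $p_{n,k+1}$ for $k<n$. Hence $s=vp+1-p\in B\otimes M$ satisfies
\[
1-s^*s=(p_{n,n})_n,\qquad1-ss^*=(p_{n,1})_n.
\]

Let $\dot s$ be the image of $s$ in $B\otimes D$. An element of $B\otimes D$ is zero exactly when all of its $D$-valued matrix entries, with respect to the basis of $\ell^2(O)$, are zero. The entry of $p_{n,n}$ in the row $x\mk y$ vanishes unless $n=|x|$, so $\dot s^*\dot s=1$. For $x\in W_1$, the diagonal entry of $p_{n,1}$ at $x\mk y$ has norm $1/7$ for every $n$, so $\dot s\dot s^*\neq1$.

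Suppose that $B$ is quasidiagonal. Then there are unital completely positive maps $\phi_j:B\to M_{k_j}$ which are asymptotically multiplicative and asymptotically isometric. The maps $\phi_j\otimes\id_D$ are asymptotically multiplicative too. Put $s_j=(\phi_j\otimes\id)(\dot s)$. The identity $\|1-c^*c\|=\|1-cc^*\|$ holds in matrix algebras, and therefore in $M_{k_j}\otimes D$. Thus $\|1-s_js_j^*\|=\|1-s_j^*s_j\|\to0$, and so
\[
\|(\phi_j\otimes\id)(1-\dot s\dot s^*)\|\to0.
\]
Choose a state $\psi$ of $D$ for which $c=(\id\otimes\psi)(1-\dot s\dot s^*)$ is nonzero. Then $\|\phi_j(c)\|\to0$, a contradiction.

Finally, a simple algebra of tracial rank zero is quasidiagonal. Indeed, in Theorem \ref{taf} one can compress by $q$ and apply a conditional expectation onto $F$. The resulting maps are asymptotically multiplicative, and they are asymptotically isometric by simplicity.
\end{proof}

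We end with two remarks on this example.

\begin{rmk}
The algebra in Theorem \ref{counter} has real rank zero, stable rank one, order determined by traces, and a unique trace. These are all the properties established for $A\rtimes G$ in \cite{St}, Sections 5 and 6. So the tracial rank zero in Theorem \ref{crossed} cannot be deduced from the almost AF property alone. By Theorem \ref{exact}, the example is not exact, and no exact example exists.
\end{rmk}

\begin{rmk}
The groupoid in Theorem \ref{counter} is almost finite, by the proof of Theorem \ref{amenable}. Elek \cite{El} constructed the first minimal principal almost finite groupoid which is not amenable. Our example shows that the C*-algebra of such a groupoid need not embed in any quasidiagonal algebra.
\end{rmk}

\end{document}
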